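# Periodic birational rowmotion on planar posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a test that proves birational rowmotion to be of infinite order by weighting its singularities, and we use it to obtain converses to the known periodicity theorems. Among the posets cut out of $\mathbb Z^2$ by bounds on $i$, $j$, $i+j$ and $i-j$, we show that the only periodic ones are, up to duality and attached chains, the products of two chains, the shifted staircases, the root posets of type $A$ and the trapezoids. For planar distributive lattices we show that any further periodic example must narrow to a two-element rank near each of its long corners. In particular, a planar distributive lattice with no such bottleneck is periodic only if it is a product of two chains. We also exhibit a new twelve-element poset on which birational rowmotion has order $9$ and whose order polynomial has a product formula.

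**Note.** We do not classify all periodic posets. Non-planar posets, and the non-convex shapes not covered by Theorem 2, are left open. Our infinite-order results concern the birational map only.

## 1. Background

Let $P$ be a finite poset and let $\widehat P=P\cup\{\hat0,\hat1\}$. For a labeling $f$ of $\widehat P$ and $x\in P$, put
$$L_x=\sum_{y\lessdot x}f(y),\qquad R_x=\sum_{z\gtrdot x}\frac1{f(z)}.$$
The birational toggle at $x$, introduced by Einstein and Propp [1], replaces $f(x)$ by $L_x/(f(x)R_x)$. Birational rowmotion $\rho$ toggles every element of $P$, from top to bottom. We call $P$ *periodic* if $\rho$ has finite order.

Grinberg and Roby [2] proved that products of two chains, shifted staircases and root posets of type $A$ are periodic. Okada [3] completed the case of minuscule posets, and Johnson and Liu [4] proved that trapezoids are periodic. In the other direction, [2] lists some individual posets that are not periodic. Hopkins [5] surveys the posets known to have good dynamics and asks for more (his Problem 1.2). We ask how complete these lists are.

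A *strip* is a finite set $P\subset\mathbb Z^2$ with the following properties.

1. The values of $i+j$ on $P$ form an interval.
2. The points with a given value of $i+j$ (a *rank*) are consecutive on their antidiagonal.
3. The unit edges between any two consecutive ranks form a connected graph on those ranks.

The unit edges are the covering relations. All minuscule posets, root posets of types $A$ and $B$, and trapezoids are strips. The *shape* of $P$ is
$$F=\{(i,j):\ (i+1,j)\in P\text{ and }(i,j+1)\in P\}.$$
Its members are *cells*. A cell is thus a pair of adjacent elements of the same rank, and we call this the rank of the cell. Attaching a chain above or below $P$ does not change $F$. We draw $F$ with $i$ increasing upward and $j$ increasing to the right, so that *rows* have fixed $i$ and *columns* have fixed $j$.

We call $F$ *convex* if it is edge-connected and is defined by upper and lower bounds on $i$, $j$, $i+j$ and $i-j$. For example, the six-element fence has the convex shape $\{(1,2),(2,1),(2,2),(3,1)\}$. Rank intervals of rectangles and the shifted double staircases of [5] give other examples.

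**Theorem 1.** *A strip with convex shape $F$ is periodic if and only if $F$ is congruent to*

- *a rectangle,*
- *a staircase $\{1\le j\le i\le n\}$, or*
- *a trapezoid $\{1\le i\le n,\ i\le j\le m+1-i\}$ with $m\ge 2n-1$.*

These are the shapes of the products of two chains, of the shifted staircases and type $A$ root posets, and of the trapezoid posets.

By a *planar lattice* we mean a strip with one minimal element, one maximal element, and at least two elements in every other rank. These are the vertically indecomposable planar distributive lattices. A *bottleneck* is a two-element rank other than the ranks of atoms and coatoms. A *corner* is a triple of cells
$$a=(i,j),\qquad m=(i,j+1),\qquad b=(i+1,j+1),\qquad\text{with }(i+1,j)\notin F,$$
or the transpose of such a triple. It is *long* if $(i,j-1)\in F$ or $(i+2,j+1)\in F$.

**Theorem 2.** *In a periodic planar lattice, the middle cell of every long corner lies within two ranks of a bottleneck. If there is no long corner, the shape is a rectangle or a staircase. In particular, a planar lattice without bottlenecks is periodic if and only if it is a product of two chains.*

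The minuscule posets of types $E_6$ and $E_7$ show that bottlenecks can produce exceptions. So does the next poset, which to our knowledge is new.

**Theorem 3.** *Let $\Lambda=([2]\times[4])\cup\{(3,3),(3,4),(4,4),(5,4)\}$. Birational rowmotion on $\Lambda$ has order $9$. The number of order-preserving maps $\Lambda\to\{0,\dots,m\}$ is*
$$\binom{m+8}{8}\,\frac{(m+3)(m+4)(m+5)(m+6)}{360}.$$

Several of our tools have precedents. The passage to ratios in Section 2 is Glick's observation for rectangles (see [6]), and the layer sums are the $w$-tuples of [2]. Following singularities until they disappear is the confinement method of [7], and Halburd [8] showed how to read degree growth from them. Our weights play the part of the labelings used by Galashin and Pylyavskyy [9] to classify Zamolodchikov periodic quivers. Their theorem does not apply here, because for a non-rectangular shape our recurrence is not the $Y$-system of a recurrent quiver.

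## 2. Toggling on cells

Let $P$ be a strip with ranks $1,\dots,r$, and give $\hat0$ and $\hat1$ the ranks $0$ and $r+1$. Let $t_k$ toggle all of rank $k$. Since $t_k$ and $t_l$ commute when $|k-l|>1$, rowmotion is conjugate to the map that toggles the odd ranks and then the even ranks (compare [10]). We therefore toggle the ranks congruent to $s$ modulo $2$ at time $s$.

For a cell $c=(i,j)$ put $Y_c=f(i+1,j)/f(i,j+1)$. When $s$ has the parity of the rank of $c$, let $Y_c^s$ be its value at time $s$. The variables at two consecutive times form a *slice*. They are coordinates on the labelings modulo rescaling of ranks.

The two elements of $c$ satisfy
$$L_{(i+1,j)}=f(i,j)\,(1+Y_{(i,j-1)}),\qquad L_{(i,j+1)}=f(i,j)\,(1+1/Y_{(i-1,j)}),$$
$$R_{(i,j+1)}=\frac{1+Y_{(i,j+1)}}{f(i+1,j+1)},\qquad R_{(i+1,j)}=\frac{1+1/Y_{(i+1,j)}}{f(i+1,j+1)}.$$
Factors belonging to missing cells are omitted, and in the extreme ranks $\hat0$ and $\hat1$ stand in for $(i,j)$ and $(i+1,j+1)$. Hence
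$$Y_c^{s+1}Y_c^{s-1}=\frac{\prod_{d\text{ row neighbor of }c}(1+Y_d^s)}{\prod_{d\text{ column neighbor of }c}(1+1/Y_d^s)}.\tag{1}$$
This recurrence is unchanged by time reversal, by reflecting $F$ horizontally or vertically, and by transposing $F$ while inverting every $Y$.

The $k$th *layer* consists of the edges of $\widehat P$ between ranks $k$ and $k+1$. Let $W_k$ be the sum of $f(y)/f(x)$ over its edges $y\lessdot x$. A toggle at $x$ exchanges $L_x/f(x)$ with $f(x)R_x$. So $t_k$ exchanges $W_{k-1}$ with $W_k$ and fixes the other layer sums.

**Lemma 4.** *$P$ is periodic if and only if (1) is periodic. If (1) has least period $2N$, then $\rho$ has order $\operatorname{lcm}(N,r+1)$.*

*Proof.* Two time steps permute $W_0,\dots,W_r$ by an $(r+1)$-cycle. Given $f(\hat0)$, the labeling is determined by the $Y_c$ and the $W_k$. ∎

Periodicity thus depends only on the congruence class of $F$. The "if" part of Theorem 1 now follows from the periodicity of products of two chains and shifted staircases [2] and of trapezoids [4].

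## 3. Singularities

Fix an irreducible hypersurface in the complex torus whose coordinates are the slice $(0,1)$, and let $\nu$ be the order of vanishing along it. Put $y_c^s=\nu(Y_c^s)$. For a Laurent polynomial $h$ in the variables of any one slice, let $v(h)$ be the least valuation of its terms, and let $\operatorname{in}(h)$ be the sum of the terms attaining it.

The first lemma says that the leading coefficients in a slice satisfy exactly one relation.

**Lemma 5.** *For each slice there is an irreducible Laurent polynomial $u$, whose terms have valuation $0$, with the following properties. If $u$ does not divide $\operatorname{in}(h)$, then $\nu(h)=v(h)$. If $u$ divides $\operatorname{in}(h)$ exactly once, then $\nu(h)=v(h)+1$.*

*Proof.* Let $n=|F|$. By (1), the form $\omega=\bigwedge dY/Y$ is the same for all slices, up to sign. Let $\pi$ be a uniformizer of $\nu$, and let $z_2,\dots,z_n$ lift a transcendence basis of the residue field. Let $\mathcal M$ be the module over the valuation ring with basis $d\pi/\pi,dz_2,\dots,dz_n$. It contains $dh/h$ for all $h\ne0$. Since $\omega$ is regular and nonvanishing on the original torus, it is $\pi$ times a generator of $\bigwedge^n\mathcal M$.

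After a monomial change of variables, the given slice is $x_1,\dots,x_n$ with $\nu(x_1)\ge0$ and $\nu(x_k)=0$ for $k\ge2$. Let $\mathfrak p$ be the prime ideal of relations among the residues of those $x_k$ that are units.

Suppose $\mathfrak p=0$. Then $\nu(x_1)>0$, because the residue field has transcendence degree $n-1$. The $dx_k/x_k$ then generate $\mathcal M$, a contradiction.

Suppose $\mathfrak p$ has height at least $2$. Choose $u_1,u_2\in\mathfrak p$ whose Jacobian with respect to two of the unit variables is a unit. Then $\omega$ is a unit times the wedge of $du_1$, $du_2$ and the remaining $dx_k/x_k$. It is therefore divisible by $\pi^2$, again a contradiction.

So $\mathfrak p=(u)$ is principal, which gives the first claim. For the second, scale $h$ by a monomial so that $v(h)=0$. Then $\nu(h)>0$, and $x_k\,\partial h/\partial x_k$ is a unit for some $k$. Hence $\omega$ is a unit times $dh\wedge\bigwedge_{l\ne k}dx_l/x_l$, which forces $\nu(h)=1$. ∎

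We say there is an *event* at $(c,s)$ if $Y_c^s$ has residue $-1$. We then put $\mu_c^s=1$, and otherwise $\mu_c^s=0$. At an event, $u=1+Y_c^s$. So a slice contains at most one event, and $\nu(1+Y_c^s)=1$ there. Writing $[t]_+=\max(t,0)$, we obtain from (1)
$$y_c^{s+1}+y_c^{s-1}=\sum_{d\text{ row nbr}}\bigl(\mu_d^s-[-y_d^s]_+\bigr)+\sum_{d\text{ column nbr}}\bigl([y_d^s]_+-\mu_d^s\bigr).\tag{2}$$
In words, zeros spread along columns and poles spread along rows. An event adds a zero to its row neighbors and a pole to its column neighbors.

Suppose (1) has period $2N$. Given a *weight* $\lambda:F\to\mathbb Q_{\ge0}$, extended by $0$ outside $F$, define the *gain* of $\nu$ to be
$$\sum_{s\bmod 2N}\ \sum_c\lambda_c\bigl(\mu_c^s-[y_c^s]_+\bigr).$$

**Lemma 6** (the weight test). *If (1) is periodic and $\lambda\neq0$, then some hypersurface has positive gain.*

*Proof.* Scale $\lambda$ to be integral and put
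$$G=\prod_{s\bmod 2N}\ \prod_c\left(\frac{Y_c^s}{1+Y_c^s}\right)^{\lambda_c}.$$
The gain is $-\nu(G)$. If it is never positive, then $G$ has no pole on the torus, so it is a Laurent polynomial. On the positive orthant every factor lies between $0$ and $1$. A Laurent polynomial that is bounded there is constant. But $G$ is positive there, and it tends to $0$ when a coordinate $Y_c$ with $\lambda_c>0$ does. ∎

## 4. Singularities of convex shapes

Let $F$ be convex and not a rectangle. Its four *sides* are its first and last rows and columns. It also has up to four *zigzags*, called NW, NE, SW and SE. A zigzag is the set of cells attaining one of the extreme values of $i\pm j$, when there are at least two such cells.

An end of a zigzag is an *apex* if it ends two zigzags, is *obtuse* if it has two neighbors, and is *acute* otherwise. A *start* is an obtuse cell or an apex. A cell shared by two sides of length at least $2$ is a *right angle*.

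Call a slice *regular* if all its valuations vanish. The slice $(0,1)$ is regular, and by (2) the slices stay regular until an event occurs. Shift time so that this event is at $(c,0)$. We follow the *pattern* that it produces, up to the next regular slice.

At time $1$ the row neighbors of $c$ have $y=1$ and its column neighbors have $y=-1$. Whenever all neighbors of an event have these signs one step later, (1) repeats the event two steps later. A cell diagonal to $c$ receives cancelling contributions if both cells between them belong to $F$. By convexity, one of those two cells is missing only when $c$ and the diagonal cell are consecutive on a zigzag.

Equation (2) now gives the following patterns. Only nonzero valuations are listed. In (b) and (c), a zigzag cell takes the sign of the neighbor that joins it to $c$.

**(a)** If $c$ is on no zigzag, there are events at times $0,2$. The neighbors of $c$ have $y=\pm1$ at time $1$.

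**(b)** If $c$ is acute or is an inner cell of a zigzag, there are events at times $0,2,4$. The neighbors have $y=\pm1$ at times $1,3$, and the adjacent zigzag cells have $y=\pm1$ at time $2$.

**(c)** If $c$ is an apex, there are events at times $0,2,4,6$. Its neighbor has $y=\pm1,\pm2,\pm1$ at times $1,3,5$, and the two adjacent zigzag cells have $y=\pm1$ at times $2,4$.

**(d)** If $c$ is obtuse, it emits a wave along its side, as we now explain.

By symmetry, take the side to be column $1$, and write $x_k=(k,1)$ and $z_k=(k,2)$. Let $k'=k\pm1$ and $k''=2k'-k$. We say that the slice $(s-1,s)$ *carries a wave from $x_k$ to $x_{k'}$* if the following hold, omitting cells not in $F$:
$$y_{z_k}^{s-1}=y_{z_{k'}}^{s}=1,\qquad\text{all other valuations vanish},\qquad u=1+1/Y_{x_{k'}}^{s-1}+1/Y_{x_k}^{s}.$$
Since $u$ is a trinomial, such a slice contains no event.

Let $c=x_k$ be obtuse, with neighbor $x_{k'}$ on the side. There are events at times $0$ and $2$. The cell $z_k$ has $y=1$ at times $1$ and $3$, the cell $x_{k'}$ has $y=-1$ at time $1$, and the zigzag cell adjacent to $c$ has $y=1$ at time $2$. By (1), $Y_{x_k}^4$ has the same residue as $-1/(1+1/Y_{x_{k'}}^3)$. So the slice $(3,4)$ carries a wave from $x_k$ to $x_{k'}$.

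Now suppose that the slice $(s-1,s)$ carries such a wave. If $x_{k''}\in F$, then (1) shows that $Y_{x_{k'}}^{s+1}$ has the same residue as $-1/(1+1/Y_{x_{k''}}^s)$. With (2), this shows that the wave advances by one cell. If instead $x_{k'}$ ends the side, there is an event at $x_{k'}$ at time $T=s+1$, and one of three things happens.

- *At a right angle the wave turns.* We get $y_{x_k}^{T+1}=y_{z_k}^{T+2}=-1$, and $u=1+Y_{z_{k'}}^{T+1}+Y_{x_{k'}}^{T+2}$. This is the transposed wave, running along the next side.
- *At an obtuse cell the wave ends.* We get $y_{z_{k''}}^{T}=y_{z_{k'}}^{T+1}=1$ and $y_{x_k}^{T+1}=-1$. There is a second event at time $T+2$, and the slice $(T+2,T+3)$ is regular. This is the emission run backward.
- *At an acute cell the wave is reflected.* We get $y_{z_k}^{T}=y_{z_k}^{T+2}=-1$ and $y_{x_k}^{T+1}=-2$. There is a second event at time $T+2$, and the slice $(T+3,T+4)$ carries a wave from $x_{k'}$ to $x_k$.

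So every pattern ends, and the gain of any hypersurface is a sum of gains of patterns. To record these gains, let $m$ denote the row neighbor of a cell $c$ at the end of a row. When $c$ is on a zigzag, let $b$ be the adjacent zigzag cell in the column of $m$.

**Lemma 7.** *Suppose $\lambda$ vanishes on every cell that is alone in its row. The gains of the patterns are as follows.*

1. *A cell $c$ on no zigzag gives $2\lambda_c$ minus the weights of its row neighbors.*
2. *An inner zigzag cell, or an acute cell with a row neighbor, gives $3\lambda_c-2\lambda_m-\lambda_b$.*
3. *A wave gives the sum of:*
   - *$2\lambda_c-\lambda_m$ for each of its two ends $c$;*
   - *minus the total weight of the adjacent column, for each passage along a vertical side;*
   - *$\lambda_c$ for each turn at $c$;*
   - *$2\lambda_c-2\lambda_m-2\lambda_b$ for each reflection at an acute cell $c$ with a row neighbor.*
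4. *An apex on a vertical side counts as two ends and two passages.*

*All other patterns have gain at most $0$.*

*Proof.* Add up the events and the positive valuations listed above, transposing and changing signs for horizontal sides. ∎

## 5. Weights for convex shapes

We now finish the proof of Theorem 1. If $F$ has no start, then any zigzag is acute at both ends, so $F$ is a rectangle or a staircase. Suppose then that $F$ has a start and is not a trapezoid. By Lemma 6, it suffices to find a nonzero weight for which every pattern has gain at most $0$.

Number the rows $1,\dots,n$, and let $\ell_i$ be the length of row $i$. Let $\delta(c)$ and $\delta'(c)$ be the position of $c$ in its row, counted from the right and from the left respectively, beginning with $1$. Rows that are not mentioned get weight $0$.

Each weight below is linear on every row. At a row end that is on no zigzag, it is a multiple of $\delta$ or $\delta'$ vanishing just outside that end. So patterns of type 1 have gain $0$.

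At most one start on each vertical side will have nonzero weight. Each wave end at such a start $a$ is then accompanied by its own passage along that side. Together they contribute
$$e(a)=2\lambda_a-\lambda_m-(\text{weight of the column adjacent to the side}).$$

A start on a vertical side *points up* if it is the lower end of a zigzag, and *points down* if it is the upper end of one. An apex does both. In each case below we use symmetry to place a start $a$ that points up on the left side, in row $g$. Then $1<g<n$, and the left ends of rows $g,\dots,n$ form the NW zigzag.

Two cases use the positive numbers $\alpha_i$ defined by
$$\alpha_g=1,\qquad \alpha_i\ell_i=S_i:=2(\alpha_g+\dots+\alpha_{i-1})\quad(i>g).$$
Suppose that row $i$ has weight $\alpha_i\delta$ and that the left end of row $i+1$ has weight $S_{i+1}$. For $i>g$, the left end of row $i$ then has gain
$$3S_i-2(S_i-\alpha_i)-S_{i+1}=0.\tag{3}$$
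For $i=g$ we get $e(a)=2\alpha_g-S_{g+1}=0$.

**Case A: some start points toward, or is level with, a start on the opposite side.** Let $a'$ be the lowest start of the right side that lies in a row $t\ge g$. Note that $t<n$.

If $t=g$, put $\lambda=1$ on row $g$. Then $e(a)=e(a')=0$. For the six-element fence, this is the weight $1$ on $(2,1)$ and $(2,2)$.

Suppose $t>g$ and $a'$ points down. The right ends of rows $g,\dots,t-1$ are then inner cells of the SE zigzag. Use $\delta+1$ on row $g$, use $\delta'+1$ on row $t$, and use the constant $2$ on the rows in between. Each inner zigzag cell of these rows has gain $6-4-2$ or $6-6$. Also $e(a)=e(a')=2-2=0$.

Suppose $t>g$ and $a'$ only points up. Rows $g,\dots,t-1$ then end on the right side, off the zigzags. Use $\alpha_i\delta$ on these rows and $\frac12S_t(\delta'+1)$ on row $t$. By (3), the left ends of rows $g,\dots,t-1$ contribute $0$. The left end of row $t$ has gain $3S_t-3S_t=0$. Finally,
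$$e(a')=S_t-2(\alpha_g+\dots+\alpha_{t-1})=0.$$

**Case B: two opposite sides have starts, but Case A does not apply.** If one of these sides had starts pointing in both directions, Case A would apply to it or to the opposite side. So each has a single start, and the two point away from each other. Thus $a$ points up from row $g$, and $a'$ points down from a row $t<g$. The left side spans rows $1,\dots,g$ and the right side spans rows $t,\dots,n$. Use $\delta$ on row $g$ and $\delta'$ on row $t$. Then $e(a)=e(a')=2-2=0$.

**Case C: a side has a start, and the opposite side has length at least $2$ and no start.** The right side then spans all rows.

Suppose the upper end of the NW zigzag is obtuse. Use $\alpha_i\delta$ on rows $g,\dots,n$. By (3), only the wave from the top side remains to be checked. Each of its ends on the top side comes with a turn at the top right and a passage along the right side. These contribute
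$$(S_n+\alpha_n)+\alpha_n-2(\alpha_g+\dots+\alpha_n)=0.$$

Suppose the upper end is acute and there is no SW zigzag. Use $\delta$ on row $g$. Then $e(a)=2$. The wave from $a$ turns at both bottom corners, runs up the right side, is reflected, and returns to $a$. Its two passages along the right side contribute $-2$ each, so its gain is $0$.

Suppose the upper end is acute and there is an SW zigzag. If the lower end of that zigzag is obtuse, reflect $F$ to obtain the first subcase. If it is acute, $F$ is a trapezoid.

**Case D: opposite every side with a start there is a single acute cell.** The right side is then such a cell. If it lay in the bottom row, there would be an NE zigzag, so the top side would have a start while the bottom side had length at least $2$. Hence it lies in the top row. The top side therefore has a start, and the bottom side is a single acute cell. It follows that
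$$F=\{(i,j)\in[n]^2:\ 0\le i-j\le g-1\}.$$

Use $\delta+1$ on row $g$ and the constant $2$ on all higher rows. As in Case A, the patterns of type 2 have gain at most $0$, and $e(a)=0$. The wave along the top side has two ends, contributing $2$ each, and one reflection, contributing $4-4-4$. Its gain is $0$.

These cases are exhaustive, and Theorem 1 is proved. ∎

## 6. Planar lattices

For a non-convex shape we cannot list the patterns. Instead we use a conserved quantity to describe what happens near each event.

Let $P$ be a planar lattice with its minimum and maximum removed. Its shape $F$ is a sublattice of $\mathbb Z^2$. Call the lowest and highest cells of $F$ *extreme*.

A non-extreme cell $c=(i,j)$ has a *top* $c^+=(i+1,j+1)\in P$ and a *bottom* $c^-=(i,j)\in P$. Its *neck* consists of the elements $z\ge c^+$ of $P$ such that every maximal chain through $z$ passes through $c^+$. Its *tail* is defined dually from $c^-$. The names are borrowed from Proctor's $d$-complete posets [11].

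Every rank has at least two elements, so the neck is a chain that leaves $c^+$ along one boundary of $P$. The same holds for the tail. For a corner $(a,m,b)$, the neck of $a$ consists of the elements $(i+1,j+1),(i+2,j+1),\dots$, one for each cell of the column of $m$ from $m$ upward.

In a given slice, call layer $k$ *marked* if $u$ divides $\operatorname{in}(W_k)$. Here $W_k$ is a Laurent polynomial in the $Y_c$, once we rescale each rank so that one of its labels is $1$. The ratios of consecutive edge terms in a layer are distinct variables $Y_c^{\pm1}$. So $\operatorname{in}(W_k)$ is a monomial or is irreducible. By Lemma 5, $\nu(W_k)-v(W_k)$ is $1$ on marked layers and $0$ on the others.

**Lemma 8.** *If there is no event at time $s$, then toggling rank $k$ at time $s+1$ exchanges the marks of layers $k-1$ and $k$.*

*Proof.* There is no cancellation in the sums $L_x$ and $R_x$ being used. So the toggle at $x$ exchanges the least valuation of a lower edge term at $x$ with the least valuation of an upper one. Hence $t_k$ exchanges $v(W_{k-1})$ with $v(W_k)$. It also exchanges $\nu(W_{k-1})$ with $\nu(W_k)$. ∎

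**Lemma 9.** *Suppose there is an event at $(c,s)$, with $c$ not extreme. Consider either slice containing time $s$. Up to a constant on each rank, $\nu(f)$ is $1$ on an initial segment of the neck of $c$, is $-1$ on an initial segment of its tail, and is $0$ elsewhere. The first segment is nonempty exactly when the layer above $c$ is marked, and the second exactly when the layer below $c$ is marked. No other layer is marked.*

*Proof.* The product $K=\bigl(f(\hat1)/f(\hat0)\bigr)\prod_kW_k$ is conserved, and it is a Laurent polynomial in every slice. So $\nu(K)\ge0$.

Add constants to the ranks of $-\nu(f)$ to obtain an order-preserving map $\varphi$ on $\widehat P$ such that $\varphi(\hat0)=0$ and every layer has a *tight* edge, meaning an edge whose ends have equal values. Then $\operatorname{in}(W_k)$ is the sum over the tight edges of layer $k$, and
$$0\le\nu(K)=\#\{\text{marked layers}\}-\varphi(\hat1).$$

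Since $u=1+Y_c$, a layer is marked exactly when its only tight edges join the two elements of $c$ to $c^+$, or join them to $c^-$. In particular only the two layers next to $c$ can be marked.

The two elements of $c$ have a common value $\varphi_0$. Each of the two layers next to $c$ has a further edge at one of these elements. So if the upper layer is marked, $\varphi$ takes a value above $\varphi_0$. If the lower layer is marked, it takes a value below $\varphi_0$.

By the displayed inequality, $\varphi$ exceeds $\varphi_0$ only if the upper layer is marked, and then by exactly $1$. The same holds below. It follows that $\varphi=\varphi_0$ on the whole rank of $c$. If the upper layer is marked, then $\varphi=\varphi_0+1$ on every element of the next rank except $c^+$, and hence on all higher elements outside the neck. The argument for the tail is dual. ∎

For an event as in Lemma 9, let $U^\pm\in\{0,1\}$ record whether the neck segment is nonempty at time $s\pm1$. Define $D^\pm$ likewise for the tail. We call these the *flags*. The right and upper neighbors of $c$ have $y=U$ and $y=-U$. Its left and lower neighbors have $y=D$ and $y=-D$.

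In the toggle at $c^+$, the sum $L_{c^+}$ vanishes to first order. This gives
$$U^-+U^+=\begin{cases}2&\text{if the second element of the neck is in the segment at time }s,\\ 1&\text{otherwise,}\end{cases}\tag{4}$$
and similarly for $D^-+D^+$.

If $U^+=D^+=1$, the event repeats at time $s+2$. Otherwise (1) gives a relation in the slice $(s+1,s+2)$ that is linear in $Y_c^{s+2}$, is irreducible, and has at least three terms. There is then no event at time $s+2$.

So the events at non-extreme cells fall into *episodes*, which are maximal runs of events at one cell at times $s,s+2,\dots$. Both flags are on between consecutive events of an episode. Attach to each episode the zeros that its flags place on the row neighbors of its cell. No zero is attached to two episodes.

**Proof of Theorem 2.** Let $(a,m,b)$ be a long corner of a periodic lattice, in the coordinates of Section 1. Suppose that no bottleneck lies within two ranks of $m$. Since the rank of $m$ is not a bottleneck, $(i-1,j+2)\in F$. Taking meets and joins, the cells $(i,j+2)$, $(i-1,j+1)$ and $(i-1,j)$ also lie in $F$. In particular, row $i$ contains no extreme cell.

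Let row $i$ have $p$ cells weakly to the left of $a$ and $q$ cells weakly to its right. Let the column of $b$ have $p'$ cells weakly above $b$ and $q'$ cells weakly below it. Then $q,q'\ge3$. The symmetry $(i,j)\mapsto(-j,-i)$ exchanges $(p,q)$ with $(p',q')$.

Let $\lambda$ be supported on row $i$, equal to $1$ at $a$, and decreasing linearly to $0$ just outside each end of the row. The *balance* of an episode is the weight of its events minus the weight of its attached zeros. The gain of a hypersurface is at most the sum of the balances.

An episode of $n$ events has each flag on at least $\max(1,n-1)\ge n/2$ times, by (4). So at a cell of row $i$ other than $a$, where $\lambda$ is linear, its balance is at most $0$. It remains to examine the episodes at $a$.

Suppose the tail of $a$ is just $a^-$. Then $D^-+D^+=1$, so $n\le2$. Moreover, $U$ is on at one end of the episode at least. For $n=1$ this is (4). For $n=2$, suppose $U$ is off before the first event. Then (2) gives $y_b=1$ at the time of the second event, so by (4) $U$ is on after it.

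*Step 1: if $p\ge2$, then $(p,q)=(2,3)$.* The cell $a$ has both its left and lower neighbors, so its tail is just $a^-$. The balance of an episode at $a$ is at most
$$\frac1p+\frac1q-1\quad(n=1),\qquad\qquad \frac1p+\frac2q-1\quad(n=2).$$
Both are at most $0$ unless $(p,q)=(2,3)$. Lemma 6 gives the claim.

Since the corner is long, by symmetry we may assume $p'\ge2$. Then $(p',q')=(2,3)$, by the symmetric form of Step 1. The column of $m$ therefore consists of four cells, the lowest being $e=(i-1,j+1)$.

*Step 2: this is impossible.* If the tail of $a$ had a second element, then $p=1$ and $(i-1,j-1)\in F$. The cell $(i-1,j)$ would be non-extreme and alone in its rank, giving a bottleneck two ranks below $m$. So the tail is just $a^-$.

We claim that each episode of $n$ events at $a$ can be charged $n+1$ zeros at $m$, with no zero used twice. Its balance is then at most $n-(n+1)(1-1/q)$. This is at most $0$, because $n\le2$ and $q\ge3$, which contradicts Lemma 6.

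Suppose $U$ is on at both ends of the episode. Then $n=2$, since otherwise both flags would be on at one end and the episode would continue. Three zeros at $m$ are attached, as required.

Otherwise, reversing time if necessary, assume that $U$ is off at the beginning and on at the end. Let $s$ be the time of the last event. There are no events at times $s+1$ and $s+2$. From time $s$ through time $s+3$, all valuations are nonnegative and supported on the column of $m$. For both $n=1$ and $n=2$, equation (2) gives
$$y_b^{s+2}=y_e^{s+2}=1,\qquad y_m^{s+3}=1.$$
We charge this last zero to the episode. It remains to check that it is not used elsewhere.

It could be attached to another episode only through an event at time $s+4$ at a row neighbor of $m$. In that case there is no event at time $s+3$. In the slice $(s,s+1)$, only the layer above $a$ is marked. By Lemma 8, the mark in the slice $(s+3,s+4)$ then lies below the rank preceding that of $a$. This contradicts Lemma 9 for the event at time $s+4$.

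It could be the extra zero of another episode only if that episode begins at time $s+6$. Running the argument above backward, all valuations at time $s+4$ would be nonnegative, with $y_e^{s+4}=1$. But by (2), $y_e^{s+4}=1$ requires an event at a row neighbor of $e$ at time $s+3$. That event produces a pole at $a$ or at $(i,j+2)$ at time $s+4$, a contradiction. This proves the claim, and with it the first assertion of the theorem.

If there is no long corner, each of the two boundaries of $F$ consists of a straight run, a possibly empty zigzag, and another straight run. So $F$ is convex, and Theorem 1 applies. A trapezoid with more than one row and column has several cells in an extreme rank, so it is not the shape of a planar lattice. Hence $F$ is a rectangle or a staircase. A lattice whose shape is a staircase of more than one cell has a bottleneck, which gives the last assertion. ∎

## 7. A new periodic poset

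The shape of $\Lambda$ is $\{(1,1),(1,2),(1,3),(2,3)\}$. Let $A,B,C$ be the variables of the first three cells, and let $E$ be the reciprocal of the fourth. Recurrence (1) becomes
$$A^+A^-=1+B,\qquad B^+B^-=(1+A)(1+C),\qquad C^+C^-=\frac{1+B}{1+E},\qquad E^+E^-=\frac{1+C}{C}.$$

**Proof of Theorem 3.** Take indeterminates $a,b,c,e$. Write $\bar a=1+a$, and similarly $\bar b,\bar c,\bar e$. In this proof only, set
$$p=\bar b+a,\quad q=\bar b+c,\quad r=\bar b+c\bar e,\quad s=1+c\bar e,\quad t=b+\bar as,\quad g=b+\bar a\bar c,\quad u=ab+\bar a\bar be,$$
$$v=b+\bar be,\quad w=\bar eq+as,\quad x=q+as,\quad y=b+ep,\quad z=\bar bp+\bar ac,\quad k=b+\bar a(1+\bar bc\bar e).$$
In the table, a triple $(\xi,\eta,\zeta)$ stands for the value $\xi/\eta$ and asserts the polynomial identity $\xi+\eta=\zeta$. One plus the value is therefore $\zeta/\eta$.

| times | $A$ | $C$ | $B$ | $E$ |
|---|---|---|---|---|
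| 1, 2 | $(a,1,\bar a)$ | $(c,1,\bar c)$ | $(b,1,\bar b)$ | $(e,1,\bar e)$ |
| 3, 4 | $(\bar b,a,p)$ | $(\bar b,c\bar e,r)$ | $(pr,abc\bar e,\bar bt)$ | $(r,\bar be,\bar eq)$ |
| 5, 6 | $(t,bc\bar e,ps)$ | $(\bar bet,ab\bar eq,ru)$ | $(su,b\bar eq,tv)$ | $(u,t,\bar a\bar eq)$ |
| 7, 8 | $(cv,q,\bar bs)$ | $(atv,\bar a\bar be\bar eq,uw)$ | $(bw,\bar aeq,gv)$ | $(w,av,\bar a\bar eq)$ |
| 9, 10 | $(g,\bar ace,t)$ | $(\bar bgv,\bar aqt,wz)$ | $(z,\bar abc,\bar bg)$ | $(az,\bar bg,\bar apq)$ |
| 11, 12 | $(\bar be,b,v)$ | $(\bar bgt,\bar abcpv,kz)$ | $(k,bp,\bar bt)$ | $(k,at,\bar aps)$ |
| 13, 14 | $(t,ep,\bar eg)$ | $(actv,gps,kx)$ | $(b\bar ex,eps,tv)$ | $(x,cv,ps)$ |
| 15, 16 | $(v,s,\bar eq)$ | $(gv,aeps,xy)$ | $(qy,abs,gv)$ | $(cy,g,ps)$ |
| 17, 18 | $(g,ab,\bar aq)$ | $(eg,bs,\bar cy)$ | $(\bar a\bar c,b,g)$ | $(\bar c,ce,s)$ |

The variables $A,C$ are taken at the odd time and $B,E$ at the even time. Each identity $\xi+\eta=\zeta$ is checked by expansion. Given these identities, the four recurrences reduce to cancellation of factors, with times read modulo $18$. So (1) has period $18$. Since $\Lambda$ has $8$ ranks, Lemma 4 shows that $\rho$ has order $9$.

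Let $\Omega(m)$ count the order-preserving maps $\Lambda\to\{0,\dots,m\}$. It is a polynomial of degree $12$. All maximal chains of $\Lambda$ have $8$ elements, so $\Omega$ vanishes at $-1,\dots,-8$ and satisfies $\Omega(-9-m)=\Omega(m)$ [12, §3.15]. Hence
$$\Omega(m)=\binom{m+8}{8}\,Q\bigl(m(m+9)\bigr)$$
for a quadratic polynomial $Q$ with $Q(0)=1$.

The poset has $8$ incomparable pairs and no larger antichain. So $\Omega(1)=1+12+8=21$, and $Q(10)=7/3$.

To count linear extensions, insert $(3,3)$ into one of the $14$ linear extensions of $[2]\times[4]$. There are three positions for it in the $5$ extensions where $(1,4)$ follows $(2,3)$, and two positions in the others. The total is $33$, so $Q$ has leading coefficient $33\cdot8!/12!=1/360$.

These three conditions give $Q(\zeta)=(\zeta+18)(\zeta+20)/360$, which is the stated formula. ∎

The proof allows arbitrary labels at $\hat0$ and $\hat1$. Tropicalizing as in [1], we find that piecewise-linear rowmotion on the order polytope of $\Lambda$ also has order $9$. So $\Lambda$ has both a product formula and periodic rowmotion, and is an example of the kind requested in [5].

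Its order polynomial is the case $d=6$ of
$$\prod_{k=1}^{3d/2-1}\frac{m+k}{k}\ \prod_{k=d/2}^{d}\frac{m+k}{k}.$$
The cases $d=4$ and $d=8$ are the order polynomials of $[2]\times[4]$ and of the $E_6$ minuscule poset. This suggests a connection with the sextonionic plane of Landsberg and Manivel [13], which we have not established.

We expect, but have not proved, that the only periodic connected non-convex shapes of strips are congruent to those of $\Lambda$, of the two exceptional minuscule posets, and of the root poset of type $H_3$.
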